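\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\PP}{\mathbf P}
\newcommand{\Leb}{{\mathscr L}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Liploc}{{\rm Lip}_{\rm loc}}
\newcommand{\diam}{\mathop{\rm diam}}
\newcommand{\fr}{\hfill$\blacksquare$}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\em #1.} \rm}{\hfill$\square$\par\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Weak gradients in $CD(K,\infty)$ spaces,\\ total variation and the perimeter of subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

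\begin{document}
\maketitle

\begin{abstract}
We begin with a dimension-free estimate for the increments of $BV$ functions along couplings in $CD(K,\infty)$ spaces. We deduce that in these spaces the weak gradients of all exponents $p\in[1,\infty)$ coincide with the density of the total variation. No non-branching, Hilbertian or compactness assumption is needed. Finally, we compute the perimeter of the subgraph of a $BV$ function in an arbitrary metric measure space. The area formula conjectured by Ambrosio, Pinamonti and Speight fails in general, even under doubling and Poincar\'e assumptions, but it holds in every $CD(K,\infty)$ space.
\end{abstract}

\section{Introduction}

This paper concerns two related questions on a metric measure space $(X,d,\mm)$: when the various notions of modulus of the gradient agree, and which of them measures the area of a graph. Every exponent $p\in[1,\infty)$ comes with a Sobolev space $W^{1,p}$ and a minimal weak gradient $|\nabla f|_{w,p}$. The $BV$ theory of \cite{Mi}, \cite{AmDi} provides one more gradient, through the Radon--Nikodym decomposition
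\begin{equation}\label{eq:RN}
|Df|=|\nabla f|_{*,1}\mm+|D^sf|.
\end{equation}
For Lipschitz functions with bounded support one has $|\nabla f|_{*,1}\leq|\nabla f|_{w,1}\leq|\nabla f|_{w,p}$. The second inequality can be strict for doubling measures \cite{DiSp}, and the first one even if a $(1,1)$-Poincar\'e inequality holds as well \cite{HKLL}.

Let $E_f:=\{(x,t)\in X\times\R:\ t<f(x)\}$. Under doubling and Poincar\'e assumptions, Ambrosio, Pinamonti and Speight \cite[Theorem~5.1]{APS} showed that, for Sobolev $f$, the perimeter of $E_f$ lies between the area integrals built with $|\nabla f|_{*,1}$ and with $|\nabla f|_{w,1}$. They conjectured that
\begin{equation}\label{eq:area}
P(E_f,B\times\R)=\int_B\sqrt{1+|\nabla f|_{*,1}^2}\,d\mm+|D^sf|(B)\qquad\text{for all $B\subset X$ Borel,}
\end{equation}
at least for Sobolev functions. They also observed that, outside the class of $RCD(K,\infty)$ spaces, they knew of no condition forcing the two gradients to agree.

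The positive results obtained so far rest on one of three mechanisms. Under doubling and $(1,1)$-Poincar\'e assumptions, Cheeger's theorem \cite{Chee}, \cite{HKST} makes $|\nabla f|_{w,p}$ independent of $p$, but determines $|\nabla f|_{*,1}$ only up to a constant. In $RCD(K,\infty)$ spaces, Gigli and Han \cite{GiHa} used the Bakry--\'Emery estimate for the heat flow to prove independence of $p$, including $BV$ when the space is proper. Formula \eqref{eq:area} was then obtained in \cite{ABP} for $RCD(K,N)$ spaces and in \cite{Cu} for proper $RCD(K,\infty)$ spaces. Lastly, Gigli and Nobili \cite{GiNo} derived independence of $p\in(1,\infty)$ from the existence, for every $q$, of $W_q$-geodesics with bounded densities.

The curvature condition $CD(K,\infty)$ of Lott--Villani \cite{LV} and Sturm \cite{St} does not directly supply any of these. The measure need not be doubling, and the heat flow may be nonlinear. Moreover, the condition refers to $W_2$-geodesics only, whereas $W^{1,p}$ is in duality with $W_q$ and $BV$ with $W_\infty$. Our results are the following.

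\smallskip\noindent
(a) In every $CD(K,\infty)$ space and for every $p\in[1,\infty)$, a function $f\in BV\cap L^p$ belongs to $W^{1,p}$ if and only if $|Df|$ is absolutely continuous with density in $L^p$. In this case
$$
|Df|=|\nabla f|_{w,p}\,\mm .
$$
In particular weak gradients do not depend on the exponent, and a function $f\in W^{1,p}$ with $f,\,|\nabla f|_{w,p}\in L^r$ belongs to $W^{1,r}$, see Theorem~\ref{thm:indep}.

\smallskip\noindent
(b) In every $CD(K,\infty)$ space, \eqref{eq:area} holds for all $BV$ functions, see Theorem~\ref{thm:areaCD}. To our knowledge, this and the identity $|\nabla f|_{*,1}=|\nabla f|_{w,1}$ are new also for $CD(K,N)$ spaces with $N<\infty$.

\smallskip\noindent
(c) In an arbitrary metric measure space the perimeter of $E_f$ is the relaxed area functional studied in \cite{HKL}, \cite{HKLL}, and
$$
P(E_f,B\times\R)=\sup_\omega\Bigl\{|Df|_\omega(B)+\int_B\sqrt{1-\omega^2}\,d\mm\Bigr\}.
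$$
Here $\omega$ runs over Borel weights with $0<\inf\omega\leq\omega\leq1$, and $|Df|_\omega$ is the total variation relative to $\omega\mm$, see Theorem~\ref{thm:areagen}. For $f\in W^{1,1}$ it follows that \eqref{eq:area} holds if and only if $|\nabla f|_{*,1}=|\nabla f|_{w,1}$. Hence the conjecture of \cite{APS} is false, see Theorem~\ref{thm:char} and Example~\ref{ex:cantor}.

\smallskip
The main tool for (a) and (b) is proved in Section~\ref{sec:incr}. It replaces the Euclidean estimate $\|f(\cdot+h)-f\|_1\leq|h|\,|Df|(\R^n)$, with couplings in place of translations. Given a coupling that moves points by at most $t$, we take the mass which crosses a given level of $f$ and move it along a $W_2$-geodesic instead. The bound $t$ on the lengths then survives only in quadratic mean. This is enough, because every new geodesic still crosses the level, and the flux is governed by the mean of the \emph{reciprocal} length. Applying the estimate to two different couplings, we control separately the absolutely continuous and the singular part of the derivative of $f$ along curves. Section~\ref{sec:sob} treats Sobolev spaces and Section~\ref{sec:per} subgraphs. The appendix contains the variant of Rajala's density bounds \cite{Ra} that we need.

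\section{Notation and preliminary results}

Throughout, $(X,d)$ is complete and separable, and $\mm$ is a Borel measure which is finite on bounded sets. For $A$ open, $\Liploc(A)$ consists of the functions which are Lipschitz near each point of $A$. The slope
$$
|\nabla u|(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)},
$$
set equal to $0$ at isolated points, is convex in $u$ and is an upper gradient of any $u\in\Liploc(A)$. Elements of $L^p(\mm)$ are represented by real valued Borel functions, and $q$ always denotes the exponent dual to $p$.

\subsection{$BV$ functions and perimeter}

For $f\in L^1(\mm)$ and $A$ open, let
\begin{equation}\label{eq:defBV}
|Df|(A):=\inf\Bigl\{\liminf_{n\to\infty}\int_A|\nabla u_n|\,d\mm:\ u_n\in\Liploc(A),\ u_n\to f\text{ in }L^1(A,\mm)\Bigr\}.
\end{equation}
We write $f\in BV$ if $|Df|(X)<\infty$. Then $|Df|$ extends to a finite Borel measure \cite{Mi}, \cite{AmDi}, which we decompose as in \eqref{eq:RN}. Other usual classes of approximating functions lead to the same notion, see \cite{APSh}.

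We endow $X\times\R$ with the distance $\sqrt{d^2(x,x')+|t-t'|^2}$ and the measure $\tilde\mm=\mm\times\Leb$. Applying \eqref{eq:defBV} to $\chi_E$ on bounded open subsets of $X\times\R$ defines the perimeter $P(E,\cdot)$. It extends to a Borel measure when it is finite on these sets.

\subsection{Plans and Sobolev spaces}

Let $e_s(\gamma):=\gamma_s$. A \emph{plan} is a Borel probability measure $\ppi$ on $C([0,1];X)$, concentrated on absolutely continuous curves, such that $(e_s)_\sharp\ppi\leq C\mm$ for all $s\in[0,1]$. The least such $C$ is denoted by $C(\ppi)$. A plan is a \emph{$q$-test plan}, $q<\infty$, if $\int\int_0^1|\dot\gamma_s|^q\,ds\,d\ppi<\infty$. It is an \emph{$\infty$-test plan} if $L(\ppi):=\|{\rm Lip}(\gamma)\|_{L^\infty(\ppi)}<\infty$.

We use the main result of \cite{AmDi} in the form given in \cite[Section~2]{APS}.

\begin{theorem}\label{thm:AD}
A function $f\in L^1(\mm)$ is in $BV$ if and only if there is a finite Borel measure $\mu$ such that, for every $\infty$-test plan $\ppi$, one has $f\circ\gamma\in BV(0,1)$ for $\ppi$-a.e. $\gamma$ and
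$$
\int\gamma_\sharp|D(f\circ\gamma)|\,d\ppi(\gamma)\leq C(\ppi)L(\ppi)\,\mu .
$$
In this case $|Df|$ is the least such measure.
\end{theorem}

The next equivalence is due to \cite{AGS} for $p>1$ and to \cite{AILP} for $p=1$.

\begin{theorem}\label{thm:equiv}
Let $p\in[1,\infty)$ and $f,g\in L^p(\mm)$ with $g\geq0$. The following are equivalent:
\begin{itemize}
\item[(i)] some representative $\hat f$ of $f$ satisfies $|\hat f(\gamma_1)-\hat f(\gamma_0)|\leq\int_\gamma g$ for ${\rm Mod}_p$-a.e. curve;
\item[(ii)] for every $q$-test plan $\ppi$ and $\ppi$-a.e. $\gamma$, one has $f\circ\gamma\in W^{1,1}(0,1)$ and $|(f\circ\gamma)'(s)|\leq g(\gamma_s)|\dot\gamma_s|$ for a.e. $s$.
\end{itemize}
\end{theorem}

We write $f\in W^{1,p}$ if such a $g$ exists, and $|\nabla f|_{w,p}$ for the $\mm$-a.e. least one. We shall use its locality and the Leibniz inequality, see \cite{HKST}. The map $s\mapsto f\circ e_s$ is continuous with values in $L^1(\ppi)$, as one sees by approximating $f$ with bounded continuous functions. Hence (ii) implies
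\begin{equation}\label{eq:endpoints}
|f(\gamma_1)-f(\gamma_0)|\leq\int_0^1g(\gamma_s)|\dot\gamma_s|\,ds\qquad\text{for $\ppi$-a.e. $\gamma$.}
\end{equation}
Since $\infty$-test plans are $q$-test plans, Theorem~\ref{thm:AD} shows that $BV$ contains $W^{1,1}$ and all boundedly supported functions in $W^{1,p}$. Taking for $\mu$ the minimum of the measures $|Df|$ and $|\nabla f|_{w,p}\mm$, it also gives
\begin{equation}\label{eq:easy}
|Df|\leq|\nabla f|_{w,p}\,\mm\qquad\forall f\in BV\cap W^{1,p}.
\end{equation}

\subsection{The curvature-dimension condition}

We denote by $W_2$ the quadratic Wasserstein distance. We set ${\rm Ent}(\rho\mm):=\int\rho\log\rho\,d\mm$, and ${\rm Ent}(\mu):=\infty$ if $\mu\not\ll\mm$.

\begin{definition}[\cite{LV}, \cite{St}]
Let $K\in\R$. The space $(X,d,\mm)$ is $CD(K,\infty)$ if any two probability measures $\mu_0,\mu_1$ with finite second moment and finite entropy are joined by a $W_2$-geodesic $(\mu_s)$ such that
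$$
{\rm Ent}(\mu_s)\leq(1-s){\rm Ent}(\mu_0)+s\,{\rm Ent}(\mu_1)-\frac K2s(1-s)W_2^2(\mu_0,\mu_1)\qquad\forall s\in[0,1].
$$
\end{definition}

We only apply this to measures with bounded support and bounded density. For a constant speed geodesic $\gamma$ we write $\ell(\gamma):=d(\gamma_0,\gamma_1)$. With $K^-=\max\{-K,0\}$, we set
$$
\kappa(D):=e^{K^-D^2/8},\qquad\Lambda(M_0,M_1):=\int_0^1M_0^{1-s}M_1^s\,ds .
$$

\begin{proposition}[Geodesics with bounded density]\label{prop:interp}
Let $(X,d,\mm)$ be $CD(K,\infty)$. Let $\mu_0\leq M_0\mm$ and $\mu_1\leq M_1\mm$ have the same finite mass, and assume that $d\leq D<\infty$ on ${\rm supp}\,\mu_0\times{\rm supp}\,\mu_1$. Then there is a measure $\ppi$ on constant speed geodesics such that $(e_0,e_1)_\sharp\ppi$ is a coupling of $\mu_0$ and $\mu_1$ which is optimal for the cost $d^2$, and
\begin{equation}\label{eq:interp}
(e_s)_\sharp\ppi\leq\kappa(D)M_0^{1-s}M_1^s\,\mm\qquad\forall s\in[0,1].
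\end{equation}
\end{proposition}

Bounds of this kind are due to Rajala \cite{Ra}, see also \cite{AGMR}, and are usually stated with $\max\{M_0,M_1\}$. The geometric mean is essential for us, so we give a proof in the appendix.

Suppose that $\mu_0,\mu_1$ have mass $a$ and admit a coupling concentrated on $\{d\leq t\}$. Then $\int\ell^2\,d\ppi\leq at^2$ by optimality, and Jensen's inequality for $z\mapsto z^{-1/2}$ gives
\begin{equation}\label{eq:jensen}
\int\frac1{\ell(\gamma)}\,d\ppi(\gamma)\geq\frac at .
\end{equation}

\subsection{A minimax theorem}

\begin{theorem}[\cite{Fan}]\label{thm:minimax}
Let $U$ be a convex set and let $\mathcal K$ be a compact convex subset of a Hausdorff topological vector space. If $F:U\times\mathcal K\to\R$ is convex in the first variable, and concave and upper semicontinuous in the second, then $\inf_U\max_{\mathcal K}F=\max_{\mathcal K}\inf_UF$.
\end{theorem}

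We shall apply it to the sets $\mathcal K(A):=\{\omega\in L^\infty(A,\mm):\ 0\leq\omega\leq1\}$, with the weak$^*$ topology.

\section{Increments of $BV$ functions}\label{sec:incr}

In this section and in the next one $(X,d,\mm)$ is a $CD(K,\infty)$ space. We denote by $Z_\delta$ the open $\delta$-neighbourhood of $Z\subset X$.

\begin{theorem}[Increments along couplings]\label{thm:incr}
Let $f\in BV$, let $Z\subset X$ be a bounded Borel set and let $0<t<\delta$. Let $\alpha$ be a finite Borel measure concentrated on $\{(x,y):\ x\in Z,\ d(x,y)\leq t\}$, with first marginal at most $M_0\mm$ and second marginal at most $M_1\mm$. Then
\begin{equation}\label{eq:incr}
\Bigl(\frac1t-\frac1\delta\Bigr)\int\bigl(f(y)-f(x)\bigr)^+d\alpha\leq\kappa(\diam Z+t)\,\Lambda(M_0,M_1)\,|Df|(Z_\delta).
\end{equation}
\end{theorem}

\begin{proof}
Set $c:=\kappa(\diam Z+t)\Lambda(M_0,M_1)$, and fix $u\in\Liploc(Z_\delta)$ and $\eps>0$. For $r\in\R$ let $\alpha_r$ be the restriction of $\alpha$ to $\{u(x)\leq r,\ u(y)\geq r+\eps\}$, and let $a_r$ be its mass. If $a_r>0$, apply Proposition~\ref{prop:interp} to the marginals of $\alpha_r$ to get a measure $\ppi_r$. By \eqref{eq:jensen},
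$$
\int_{\{\ell<\delta\}}\frac1\ell\,d\ppi_r\geq a_r\Bigl(\frac1t-\frac1\delta\Bigr).
$$
The conditions $\gamma_0\in Z$, $u(\gamma_0)\leq r$ and $u(\gamma_1)\geq r+\eps$ involve one endpoint at a time, so they hold for $\ppi_r$-a.e. $\gamma$. If moreover $\ell(\gamma)<\delta$, then $\gamma$ stays in $Z_\delta$ and $u\circ\gamma$ is Lipschitz. Therefore
$$
\frac\eps{\ell(\gamma)}\leq\int_0^1\bigl(|\nabla u|\chi_{\{r<u<r+\eps\}}\bigr)(\gamma_s)\,ds .
$$
Integrating over $\{\ell<\delta\}$ and using \eqref{eq:interp}, we obtain
$$
\eps\,a_r\Bigl(\frac1t-\frac1\delta\Bigr)\leq c\int_{Z_\delta\cap\{r<u<r+\eps\}}|\nabla u|\,d\mm\qquad\forall r\in\R .
$$
Now $\int_\R a_r\,dr=\int(u(y)-u(x)-\eps)^+d\alpha$. If we integrate in $r$, divide by $\eps$ and let $\eps\downarrow0$, we get
$$
\Bigl(\frac1t-\frac1\delta\Bigr)\int\bigl(u(y)-u(x)\bigr)^+d\alpha\leq c\int_{Z_\delta}|\nabla u|\,d\mm .
$$
By the bounds on the marginals, the left hand side is continuous in $u$ for the norm of $L^1(Z_\delta,\mm)$. Hence \eqref{eq:defBV} gives \eqref{eq:incr}.
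\end{proof}

Two features of the constant matter: it tends to $1$ at small scales when $M_0=M_1=1$, and it tends to $0$ with $M_0$. They give, respectively, the two parts of the next theorem. For $f\circ\gamma\in BV(0,1)$ we write $D(f\circ\gamma)=(f\circ\gamma)'\Leb+D^s(f\circ\gamma)$, and we denote by $D^\pm(f\circ\gamma)$ the positive and negative parts of $D(f\circ\gamma)$.

\begin{theorem}[Derivatives along curves]\label{thm:curves}
Let $f\in BV$.
\begin{itemize}
\item[(i)] If $\ppi$ is any plan such that $f\circ\gamma\in BV(0,1)$ for $\ppi$-a.e. $\gamma$, then
\begin{equation}\label{eq:acpart}
|(f\circ\gamma)'(s)|\leq|\nabla f|_{*,1}(\gamma_s)|\dot\gamma_s|\qquad\text{for $\ppi\times\Leb$-a.e. $(\gamma,s)$.}
\end{equation}
\item[(ii)] If $\ppi$ is an $\infty$-test plan, then
\begin{equation}\label{eq:singpart}
\int\gamma_\sharp|D^s(f\circ\gamma)|\,d\ppi(\gamma)\leq C(\ppi)L(\ppi)\,|D^sf| .
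\end{equation}
\end{itemize}
\end{theorem}

In both proofs we set $\Omega:=C([0,1];X)\times(0,1)$, $\PP:=\ppi\times\Leb$ and $e(\gamma,s):=\gamma_s$, so that $e_\sharp\PP\leq C(\ppi)\mm$.

\begin{proof}[Proof of (i)]
Let $g:=|\nabla f|_{*,1}$. A function in $BV(0,1)$ agrees a.e. with one which is differentiable a.e. Hence, for $\PP$-a.e. $(\gamma,s)$,
\begin{equation}\label{eq:quot}
n\bigl(f(\gamma_{s+1/n})-f(\gamma_s)\bigr)\to(f\circ\gamma)'(s),\qquad n\,d(\gamma_{s+1/n},\gamma_s)\to|\dot\gamma_s| .
\end{equation}
Suppose that \eqref{eq:acpart} fails. Possibly replacing $f$ by $-f$, we find rational numbers $v>0$ and $\lambda>\lambda'>0$, and a Borel set $S\subset\Omega$ with $\PP(S)>0$, such that
$$
(f\circ\gamma)'(s)>\lambda v,\qquad|\dot\gamma_s|<v,\qquad g(\gamma_s)<\lambda'\qquad\forall(\gamma,s)\in S .
$$
Write $e_\sharp(\chi_S\PP)=\theta\mm$. By inner regularity and separability there is a compact set $Z\subset\{g<\lambda'\}$ with
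$$
\mm(Z)>0,\qquad\inf_Z\theta>0,\qquad|D^sf|(Z)=0,\qquad\kappa(\diam Z)\lambda'<\lambda .
$$
Let $\phi:=1/(\theta\circ e)$ on $S\cap e^{-1}(Z)$, and $\phi:=0$ elsewhere in $C([0,1];X)\times\R$. Then $e_\sharp(\phi\PP)=\chi_Z\mm$. Define
$$
\phi_n(\gamma,s):=\min\{\phi(\gamma,s),\phi(\gamma,s+1/n)\}
$$
at the points of $\Omega$ where $s+1/n<1$, $d(\gamma_s,\gamma_{s+1/n})\leq v/n$ and $f(\gamma_{s+1/n})-f(\gamma_s)\geq\lambda v/n$. Set $\phi_n:=0$ otherwise. By \eqref{eq:quot} and the continuity of translations in $L^1(\R)$, we have $\phi_n\to\phi$ in $L^1(\PP)$.

Let $\alpha_n$ be the image of $\phi_n\PP$ under $(\gamma,s)\mapsto(\gamma_s,\gamma_{s+1/n})$. Both of its marginals are at most $\chi_Z\mm$, and its mass tends to $\mm(Z)$. Theorem~\ref{thm:incr} with $t=v/n$ gives, for $\delta>0$ and $n$ large,
$$
\Bigl(\frac nv-\frac1\delta\Bigr)\frac{\lambda v}n\,\alpha_n(X\times X)\leq\kappa(\diam Z+v/n)\,|Df|(Z_\delta).
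$$
Letting first $n\to\infty$ and then $\delta\downarrow0$, we find
$$
\lambda\mm(Z)\leq\kappa(\diam Z)|Df|(Z)\leq\kappa(\diam Z)\lambda'\mm(Z),
$$
which contradicts the choice of $Z$.
\end{proof}

\begin{proof}[Proof of (ii)]
By Theorem~\ref{thm:AD}, $\Sigma:=\ppi\otimes D(f\circ\gamma)$ is a finite signed measure on $\Omega$. Its Jordan decomposition and its Lebesgue decomposition with respect to $\PP$ can be computed fibrewise (see \cite[Section~2.5]{AFP} for such products). Thus $\Sigma^\pm=\ppi\otimes D^\pm(f\circ\gamma)$, and the left hand side of \eqref{eq:singpart} equals $e_\sharp(Q^++Q^-)$, where $Q^\pm$ is the singular part of $\Sigma^\pm$ with respect to $\PP$. This measure is at most $C(\ppi)L(\ppi)|Df|$ by Theorem~\ref{thm:AD}. It is therefore enough to show that $e_\sharp Q^\pm\perp\mm$, and by symmetry we consider only $Q^+$.

Suppose that $e_\sharp Q^+$ is not singular. Then $L:=L(\ppi)>0$, and there are a compact set $Z$ and $M>0$ with $0\neq\chi_Z\,e_\sharp Q^+\leq M\mm$. Since $Q^+$ is singular with respect to both $\PP$ and $\Sigma^-$, there is a compact set $S\subset e^{-1}(Z)$ with
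$$
b:=Q^+(S)>0,\qquad\PP(S)=\Sigma^-(S)=0 .
$$
The sections $S_\gamma$ are compact and lie in a fixed compact subset of $(0,1)$. For $\ppi$-a.e. $\gamma$ they are negligible for $\Leb$ and for $D^-(f\circ\gamma)$. Let $\sigma_\gamma$ be the restriction of $D^+(f\circ\gamma)$ to $S_\gamma$. Then $\int\gamma_\sharp\sigma_\gamma\,d\ppi$ has mass $b$ and is at most $M\chi_Z\mm$.

Fix $\eta>0$ and let $h=1/n$. Set $I_j:=[jh,(j+1)h)$ and $J_j:=I_{j-1}\cup I_j\cup I_{j+1}$. We take $n$ so large that $J_j\subset(0,1)$ whenever $I_j$ meets some $S_\gamma$. Let
$$
H_\gamma:=\{j:\ \sigma_\gamma(I_j)\geq h/\eta\},
$$
and define a measure $\alpha_n$ on $X\times X$ by
$$
\int\psi\,d\alpha_n:=\int\sum_{j\in H_\gamma}\frac1{\sigma_\gamma(I_j)}\int_{I_j}\int_{J_j}\psi(\gamma_s,\gamma_r)\,dr\,d\sigma_\gamma(s)\,d\ppi(\gamma).
$$
It is concentrated on $\{d\leq2Lh\}$. Its first marginal is at most $3\eta M\chi_Z\mm$, by the definition of $H_\gamma$. Its second marginal is at most $3C(\ppi)\mm$.

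We now bound the increments from below. For $j\in H_\gamma$ and a.e. $r\in I_{j-1}$ one has $I_j\subset(r,r+2h)\subset J_j$. Hence, for any constant $c$, and in particular for $c=f(\gamma_s)$,
$$
\int_{J_j}|f(\gamma_r)-c|\,dr\geq\int_{I_{j-1}}\bigl(f(\gamma_{r+2h})-f(\gamma_r)\bigr)\,dr\geq h\bigl(\sigma_\gamma(I_j)-D^-(f\circ\gamma)(J_j)\bigr).
$$
Let $N_\gamma^h$ be the closed $2h$-neighbourhood of $S_\gamma$ in $(0,1)$. It contains $J_j$ whenever $\sigma_\gamma(I_j)>0$, so that $\sum_{j\notin H_\gamma}\sigma_\gamma(I_j)\leq\Leb(N_\gamma^h)/\eta$. Summing over $j\in H_\gamma$, we obtain
$$
\frac1h\int|f(y)-f(x)|\,d\alpha_n\geq b-\int\Bigl(\frac1\eta\Leb(N_\gamma^h)+3D^-(f\circ\gamma)(N_\gamma^h)\Bigr)\,d\ppi(\gamma).
$$
As $h\downarrow0$ the sets $N_\gamma^h$ decrease to $S_\gamma$, so the last integral tends to $0$ by dominated convergence. We apply Theorem~\ref{thm:incr} to $f$ and to $-f$, with $t=2Lh$ and $\delta=1$, and let $n\to\infty$. The result is
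$$
\frac b{2L}\leq2\kappa(\diam Z)\,\Lambda\bigl(3\eta M,3C(\ppi)\bigr)\,|Df|(X).
$$
The right hand side tends to $0$ as $\eta\downarrow0$, a contradiction.
\end{proof}

\begin{remark}{\rm
Neither statement holds in general metric measure spaces. Example~\ref{ex:cantor} violates \eqref{eq:acpart}, and \cite[Example~7.4]{AmDi} exhibits a set whose perimeter measure is nonzero and absolutely continuous. The latter cannot happen in a $CD(K,\infty)$ space. Indeed, if $\chi_E\in BV$ then $(\chi_E\circ\gamma)'=0$ a.e., so \eqref{eq:singpart} and Theorem~\ref{thm:AD} give $|D\chi_E|\perp\mm$.\fr}
\end{remark}

\section{The Sobolev spaces $W^{1,p}$}\label{sec:sob}

\begin{theorem}[Independence of the exponent]\label{thm:indep}
Let $(X,d,\mm)$ be a $CD(K,\infty)$ space and let $p,r\in[1,\infty)$.
\begin{itemize}
\item[(i)] A function $f\in BV\cap L^p(\mm)$ belongs to $W^{1,p}$ if and only if $|Df|\ll\mm$ and $|\nabla f|_{*,1}\in L^p(\mm)$. In this case $|\nabla f|_{w,p}=|\nabla f|_{*,1}$ $\mm$-a.e. in $X$.
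\item[(ii)] If $f\in W^{1,p}\cap W^{1,r}$, then $|\nabla f|_{w,p}=|\nabla f|_{w,r}$ $\mm$-a.e. in $X$.
\item[(iii)] If $f\in W^{1,p}$ and $f,\,|\nabla f|_{w,p}\in L^r(\mm)$, then $f\in W^{1,r}$.
\end{itemize}
\end{theorem}

The space $H^{1,1}$ of \cite[Definition~4.1]{APS} lies between $W^{1,1}$ and $\{f\in BV:\ |Df|\ll\mm\}$. By (i), these three spaces coincide.

For $p=1$, statement (i) is already at hand. If $|Df|=g\mm$, Theorem~\ref{thm:curves} gives condition (ii) of Theorem~\ref{thm:equiv} for all $\infty$-test plans, and \eqref{eq:easy} provides the rest. For $p>1$ we must show that $f$ is Sobolev along $q$-test plans, whose curves need not be Lipschitz. This is the purpose of the following lemma.

\begin{lemma}\label{lem:pq}
Let $p\in(1,\infty)$ and let $f\in BV$ satisfy $|Df|=g\mm$ with $g\in L^p(\mm)$. Let $Z\subset X$ be a Borel set with $\diam Z\leq D$, and let $\alpha$ be a Borel measure on $Z\times Z$ with both marginals at most $\mm$. Then
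$$
\int|f(y)-f(x)|\,d\alpha\leq128\,q\,\kappa(D)\,\|g\|_{L^p(\mm)}\|d\|_{L^q(\alpha)} .
$$
\end{lemma}

\begin{proof}
Let $g^*$ be the decreasing rearrangement of $g$ and let $g^{**}(a):=a^{-1}\int_0^ag^*$, a nonincreasing function. Recall from \cite{BS} that $\int g\rho\,d\mm\leq a\,g^{**}(a)$ whenever $0\leq\rho\leq1$ and $\int\rho\,d\mm\leq a$, and that $\|g^{**}\|_p\leq q\|g\|_p$ by Hardy's inequality.

We claim that if a measure $\beta\leq\alpha$ of mass $a>0$ is concentrated on $\{d(x,y)\leq t,\ |f(y)-f(x)|\geq\lambda t\}$, with $\lambda,t>0$, then
\begin{equation}\label{eq:weak}
\lambda\leq32\,\kappa(D)\,g^{**}(a).
\end{equation}
Let $H:=\lambda t/2$ and assign independent fair signs to the points of $H\mathbb Z$. Let $U$ be the union of the intervals $[kH,(k+1)H)$ whose endpoints both carry the sign $+$. Define $V$ in the same way with the sign $-$. Then ${\rm dist}(U,V)\geq H$. If $|f(y)-f(x)|\geq2H$, the intervals containing $f(x)$ and $f(y)$ have four distinct endpoints, so the event $\{f(x)\in U,\ f(y)\in V\}$ has probability $1/16$. Hence, for some choice of signs, the restriction of $\beta$ to $f^{-1}(U)\times f^{-1}(V)$ has mass at least $a/16$.

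Apply Proposition~\ref{prop:interp} to the marginals of this restriction. The resulting measure $\ppi$ is a multiple of an $\infty$-test plan, and $|f(\gamma_1)-f(\gamma_0)|\geq H$ for $\ppi$-a.e. $\gamma$. By the case $p=1$ we may use \eqref{eq:endpoints}. Together with \eqref{eq:jensen} and \eqref{eq:interp}, it gives
$$
\frac{Ha}{16t}\leq\int\frac H{\ell(\gamma)}\,d\ppi\leq\int_0^1\int g\,d(e_s)_\sharp\ppi\,ds\leq\kappa(D)\,a\,g^{**}(a),
$$
which is \eqref{eq:weak}.

For $k\in\mathbb Z$ let $\alpha_k$ be the restriction of $\alpha$ to $\{2^{k-1}<d\leq2^k\}$, and let $a_k$ be its mass. By \eqref{eq:weak}, the decreasing rearrangement of $2^{-k}|f(y)-f(x)|$ with respect to $\alpha_k$ is at most $32\kappa(D)g^{**}$. The diagonal gives no contribution, so
$$
\int|f(y)-f(x)|\,d\alpha\leq32\kappa(D)\sum_k2^k\int_0^{a_k}g^{**}(s)\,ds .
$$
We have $a_k\leq\alpha(\{d>\tau\})$ for $\tau\in[2^{k-2},2^{k-1}]$. Denoting by $d^*$ the decreasing rearrangement of $d$ with respect to $\alpha$, the last sum is therefore at most
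$$
4\int_0^\infty\int_0^{\alpha(\{d>\tau\})}g^{**}(s)\,ds\,d\tau=4\int_0^\infty d^*g^{**}\,ds\leq4q\,\|d\|_{L^q(\alpha)}\|g\|_{L^p(\mm)} .
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
(i) Let $p>1$ and $|Df|=g\mm$ with $g\in L^p(\mm)$. In view of \eqref{eq:easy}, we only have to verify condition (ii) of Theorem~\ref{thm:equiv} for $g$. By Theorem~\ref{thm:curves}(i), it suffices to prove that $f\circ\gamma\in W^{1,1}(0,1)$ for $\ppi$-a.e. $\gamma$, for every $q$-test plan $\ppi$. Splitting $\ppi$ into countably many pieces, we can assume that its curves lie in one bounded set.

With $\Omega$ and $\PP$ as in Section~\ref{sec:incr}, define for $s<1-1/n$
$$
F_n(\gamma,s):=n\bigl(f(\gamma_{s+1/n})-f(\gamma_s)\bigr),\qquad G_n(\gamma,s):=n\int_s^{s+1/n}|\dot\gamma_\tau|^q\,d\tau ,
$$
and set both equal to $0$ for the other values of $s$. The functions $G_n$ converge in $L^1(\PP)$, hence they are equi-integrable. Given a Borel set $S\subset\Omega\cap\{s<1-1/n\}$, apply Lemma~\ref{lem:pq} to the image of $\chi_S\PP/C(\ppi)$ under $(\gamma,s)\mapsto(\gamma_s,\gamma_{s+1/n})$. Since $n^qd^q(\gamma_s,\gamma_{s+1/n})\leq G_n(\gamma,s)$, we get
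$$
\int_S|F_n|\,d\PP\leq c\Bigl(\int_SG_n\,d\PP\Bigr)^{1/q}
$$
with $c$ independent of $S$ and $n$. By the Dunford--Pettis theorem, a subsequence of $(F_n)$ converges weakly in $L^1(\PP)$ to some $F$. Test this convergence with products $\xi(\gamma)\varphi(s)$, where $\xi$ is bounded and Borel and $\varphi$ runs in a countable $C^1$-dense subset of $C_c^1(0,1)$. It follows that $F(\gamma,\cdot)\in L^1(0,1)$ is the distributional derivative of $f\circ\gamma$ for $\ppi$-a.e. $\gamma$, as required.

(ii), (iii) Fix $x_0\in X$. Let $\zeta_k:X\to[0,1]$ be $1$-Lipschitz, with bounded support and equal to $1$ on $B_k(x_0)$. If $f\in W^{1,p}$, then $\zeta_kf\in W^{1,p}\cap BV$ and (i) gives
$$
|D(\zeta_kf)|=|\nabla(\zeta_kf)|_{w,p}\,\mm\leq\bigl(|\nabla f|_{w,p}+|f|\bigr)\mm .
$$
By locality the density equals $|\nabla f|_{w,p}$ on $B_k(x_0)$. The left hand side does not involve $p$, and (ii) follows. Under the assumptions of (iii), statement (i) with exponent $r$ shows that $\zeta_kf\in W^{1,r}$, with weak gradient $|\nabla f|_{w,p}$ on $B_k(x_0)$. Every curve lies in one of these balls. Hence $f$ and $|\nabla f|_{w,p}$ satisfy condition (ii) of Theorem~\ref{thm:equiv} with exponent $r$.
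\end{proof}

\section{The perimeter of subgraphs and the area formula}\label{sec:per}

Unless otherwise stated, $(X,d,\mm)$ is now an arbitrary metric measure space. Let $\mathcal W$ be the class of Borel functions $\omega:X\to(0,1]$ with $\inf\omega>0$. For $\omega\in\mathcal W$, the space $(X,d,\omega\mm)$ has the same $BV$ functions and the same test plans as $(X,d,\mm)$. We denote by $|Df|_\omega$ the total variation in this space, so that $|Df|_\omega\leq|Df|$. For $A$ open and bounded, the relaxed area is
$$
\mathcal A(f,A):=\inf\Bigl\{\liminf_{n\to\infty}\int_A\sqrt{1+|\nabla u_n|^2}\,d\mm:\ u_n\in\Liploc(A),\ u_n\to f\text{ in }L^1(A,\mm)\Bigr\}.
$$
The next lemma produces approximating sequences from bounds on the weighted variations. For an earlier use of the minimax principle in the metric Sobolev theory, see \cite{Sa}.

\begin{lemma}\label{lem:dual}
Let $f\in BV$ and let $A\subset X$ be open. Let $\Psi:\mathcal K(A)\to\R$ be concave and weakly$^*$ upper semicontinuous, with $\Psi(\max\{\omega,\eps\})\to\Psi(\omega)$ as $\eps\downarrow0$ for every $\omega$. Then there exist $u_n\in\Liploc(A)$ converging to $f$ in $L^1(A,\mm)$ such that
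$$
\limsup_{n\to\infty}\ \max_{\omega\in\mathcal K(A)}\Bigl\{\int_A\omega|\nabla u_n|\,d\mm+\Psi(\omega)\Bigr\}\leq T:=\sup_{\omega\in\mathcal W}\bigl\{|Df|_\omega(A)+\Psi(\omega)\bigr\}.
$$
\end{lemma}

\begin{proof}
Let $U_n$ be the set of $u\in\Liploc(A)$ with $\int_A|u-f|\,d\mm<1/n$ and $\int_A|\nabla u|\,d\mm<\infty$. It is convex and not empty. Given $\omega\in\mathcal K(A)$, let $\omega_\eps:=\max\{\omega,\eps\}$, extended by $1$ outside $A$. A sequence which is optimal for $|Df|_{\omega_\eps}(A)$ eventually lies in $U_n$. Hence
$$
\inf_{u\in U_n}\int_A\omega|\nabla u|\,d\mm+\Psi(\omega)\leq|Df|_{\omega_\eps}(A)+\Psi(\omega)\leq T+\Psi(\omega)-\Psi(\omega_\eps).
$$
Letting $\eps\downarrow0$, the left hand side is at most $T$ for every $\omega$. By Theorem~\ref{thm:minimax} there is $u_n\in U_n$ for which the maximum in the statement is at most $T+1/n$.
\end{proof}

\begin{theorem}[Perimeter of a subgraph]\label{thm:areagen}
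Let $f\in BV$. Then $P(E_f,A\times\R)=\mathcal A(f,A)<\infty$ for every bounded open set $A\subset X$. For every bounded Borel set $B\subset X$,
\begin{align}
P(E_f,B\times\R)&=\sup_{\omega\in\mathcal W}\Bigl\{|Df|_\omega(B)+\int_B\sqrt{1-\omega^2}\,d\mm\Bigr\}\label{eq:exact}\\
&\geq\int_B\sqrt{1+|\nabla f|_{*,1}^2}\,d\mm+|D^sf|(B).\label{eq:lower}
\end{align}
\end{theorem}

\begin{proof}
Set $\nu_\omega:=|Df|_\omega+\sqrt{1-\omega^2}\,\mm$ and let $A$ be open and bounded. We first show that
\begin{equation}\label{eq:chain}
P(E_f,A\times\R)\leq\mathcal A(f,A)\leq\sup_{\omega\in\mathcal W}\nu_\omega(A)\leq P(E_f,A\times\R).
\end{equation}

For the first inequality, let $u_n\in\Liploc(A)$ converge to $f$ in $L^1(A,\mm)$. Let $\chi_n$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/n,\infty)$. The functions $v_n(x,t):=\chi_n(u_n(x)-t)$ satisfy $\int_{A\times\R}|v_n-\chi_{E_f}|\,d\tilde\mm\to0$. By the Cauchy--Schwarz inequality,
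$$
|\nabla v_n|(x,t)\leq\chi_n'(u_n(x)-t)\sqrt{1+|\nabla u_n|^2(x)},
$$
and it suffices to integrate. Since $\mathcal A(f,A)\leq\mm(A)+|Df|(A)$, the perimeter is finite on bounded sets.

The second inequality is Lemma~\ref{lem:dual} with $\Psi(\omega)=\int_A\sqrt{1-\omega^2}\,d\mm$, because $\max_{0\leq\omega\leq1}(\omega z+\sqrt{1-\omega^2})=\sqrt{1+z^2}$ for $z\geq0$. This $\Psi$ is concave and continuous in $L^1(A,\mm)$. As $\mm(A)<\infty$, it is weakly$^*$ upper semicontinuous.

For the third inequality we combine the classical integration along vertical lines \cite[Chapter~14]{Giu} with the splitting of the slope used in \cite[Theorem~5.1]{APS}, now with Borel coefficients. Fix $\omega\in\mathcal W$ and $N>0$, and let $(v_n)$ be optimal for $P(E_f,A\times(-N-2,N+2))$. Let $\bar v_n\in\Liploc(A\times(-N-1,N+1))$ be the convolution of $v_n$, in the variable $t$, with a smooth probability kernel supported in $(-1/n,1/n)$. Each $v_n$ is Lipschitz near every compact vertical segment. By Fatou's lemma, $|\nabla\bar v_n|$ is thus bounded by the convolution of $|\nabla v_n|$. Therefore $\bar v_n\to\chi_{E_f}$ in $L^1(A\times(-N,N))$ and
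$$
\limsup_{n\to\infty}\int_{A\times(-N,N)}|\nabla\bar v_n|\,d\tilde\mm\leq P(E_f,A\times\R).
$$
Since $\partial_t\bar v_n$ is jointly continuous, as $(x',t')\to(x,t)$ we have
$$
\bar v_n(x',t')-\bar v_n(x,t)=\bar v_n(x',t)-\bar v_n(x,t)+\bigl(\partial_t\bar v_n(x,t)+o(1)\bigr)(t'-t).
$$
Choose $x'$ along a sequence realizing the slope $|\nabla_x\bar v_n|$ of $\bar v_n(\cdot,t)$, and take $t'-t$ to be a suitable multiple of $d(x,x')$. (If this slope vanishes, take $x'=x$.) We obtain
$$
|\nabla\bar v_n|\geq\sqrt{|\nabla_x\bar v_n|^2+|\partial_t\bar v_n|^2}\geq\omega|\nabla_x\bar v_n|+\sqrt{1-\omega^2}\,|\partial_t\bar v_n| .
$$
The functions $u_n(x):=-N+\int_{-N}^N\bar v_n(x,t)\,dt$ belong to $\Liploc(A)$ and satisfy $|\nabla u_n|\leq\int_{-N}^N|\nabla_x\bar v_n|\,dt$. They converge in $L^1(A,\mm)$ to the truncation $f_N:=\max\{-N,\min\{f,N\}\}$. Along a subsequence, $\bar v_n(x,\cdot)\to\chi_{(-\infty,f(x))}$ in $L^1(-N,N)$ for $\mm$-a.e. $x\in A$. For such $x$ with $|f(x)|<N$ we have $\liminf_n\int_{-N}^N|\partial_t\bar v_n|\,dt\geq1$. Consequently
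$$
P(E_f,A\times\R)\geq|Df_N|_\omega(A)+\int_{A\cap\{|f|<N\}}\sqrt{1-\omega^2}\,d\mm .
$$
Letting $N\to\infty$, the lower semicontinuity of the total variation completes the proof of \eqref{eq:chain}.

By outer regularity, $P(E_f,\cdot\times\R)-\nu_\omega$ is a nonnegative measure on $A$. By \eqref{eq:chain} its total mass has infimum $0$ over $\omega\in\mathcal W$. This gives \eqref{eq:exact} for all Borel sets $B\subset A$.

It remains to prove \eqref{eq:lower}, and it is enough to do so for $B=A$ open. If $\omega\in\mathcal W$ is continuous, the identity $\omega=\int_0^1\chi_{\{\omega>r\}}\,dr$ and Fatou's lemma give
$$
|Df|_\omega(A)\geq\int_0^1|Df|(A\cap\{\omega>r\})\,dr=\int_A\omega\,d|Df| .
$$
Let $g=|\nabla f|_{*,1}$. Let $\omega_*$ be equal to $1$ on an $\mm$-negligible set carrying $|D^sf|$, and to $g/\sqrt{1+g^2}$ elsewhere. We conclude by approximating $\omega_*$, $(\mm+|Df|)$-a.e. in $A$, with continuous functions in $\mathcal W$.
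\end{proof}

\begin{theorem}[Validity of the area formula]\label{thm:char}
For $f\in BV$ the following are equivalent:
\begin{itemize}
\item[(i)] the area formula \eqref{eq:area} holds;
\item[(ii)] $|Df|_\omega\leq\omega|\nabla f|_{*,1}\mm+|D^sf|$ for all $\omega\in\mathcal W$.
\end{itemize}
Both hold if $f$ satisfies \eqref{eq:acpart} and \eqref{eq:singpart} for every $\infty$-test plan. If $|Df|\ll\mm$, they are also equivalent to:
\begin{itemize}
\item[(iii)] $f\in W^{1,1}$ and $|\nabla f|_{w,1}=|\nabla f|_{*,1}$ $\mm$-a.e. in $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $g:=|\nabla f|_{*,1}$.

(ii)$\Rightarrow$(i). For bounded sets, use \eqref{eq:exact}, \eqref{eq:lower} and $\omega g+\sqrt{1-\omega^2}\leq\sqrt{1+g^2}$. Unbounded sets follow by monotone convergence.

(i)$\Rightarrow$(ii). Fix $\omega\in\mathcal W$ and let $g_\omega$ be the density of $|Df|_\omega$ with respect to $\mm$. Since $|Df|_\omega\leq|Df|$, we only have to show that $g_\omega\leq\omega g$ $\mm$-a.e. in $\{g>0\}$. For $a,b>0$ with $a+b\leq1$, definition \eqref{eq:defBV} gives $|Df|_{a+b\omega}\geq a|Df|+b|Df|_\omega$. Comparing densities in \eqref{eq:area} and \eqref{eq:exact}, we find
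$$
ag+bg_\omega+\sqrt{1-(a+b\omega)^2}\leq\sqrt{1+g^2}\qquad\text{$\mm$-a.e. in $X$.}
$$
Using rational parameters and continuity, we can take the exceptional set independent of $(a,b)$. At a point outside it where $g>0$, let $s:=g/\sqrt{1+g^2}\in(0,1)$. Choose $b>0$ small and $a:=s-b\omega$. Since $sg+\sqrt{1-s^2}=\sqrt{1+g^2}$, the inequality becomes $b(g_\omega-\omega g)\leq0$.

Assume now \eqref{eq:acpart} and \eqref{eq:singpart}. Given an $\infty$-test plan $\ppi$, let $C_\omega(\ppi)\geq C(\ppi)$ be its compression constant relative to $\omega\mm$. Then
$$
\int\gamma_\sharp|D(f\circ\gamma)|\,d\ppi\leq C_\omega(\ppi)L(\ppi)\bigl(g\,\omega\mm+|D^sf|\bigr),
$$
and Theorem~\ref{thm:AD}, applied in $(X,d,\omega\mm)$, gives (ii). By Theorem~\ref{thm:equiv}, this also proves (iii)$\Rightarrow$(ii).

(ii)$\Rightarrow$(iii), when $|Df|\ll\mm$. Apply Lemma~\ref{lem:dual} with $A=X$ and $\Psi(\omega)=-\int\omega g\,d\mm$. We get $u_n\to f$ in $L^1(\mm)$ with $\int(|\nabla u_n|-g)^+d\mm\to0$. The upper gradients $\max\{g,|\nabla u_n|\}$ of $u_n$ then converge to $g$ in $L^1(\mm)$. By the closure property of weak upper gradients \cite[Section~7.3]{HKST}, $g$ satisfies condition (i) of Theorem~\ref{thm:equiv}. Hence $|\nabla f|_{w,1}\leq g$, and \eqref{eq:easy} gives equality.
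\end{proof}

Theorems~\ref{thm:curves} and \ref{thm:char} together yield the following result.

\begin{theorem}[Area formula in $CD(K,\infty)$ spaces]\label{thm:areaCD}
If $(X,d,\mm)$ is a $CD(K,\infty)$ space, then \eqref{eq:area} holds for all $f\in BV$.
\end{theorem}

We close with the counterexample to the conjecture of \cite{APS}. The space comes from \cite{HKLL}, where it separates the two gradients. The resulting gap for the relaxed area was noticed in \cite[Remark~5.3]{APS}. Theorem~\ref{thm:areagen} shows that the perimeter has the same gap, and computes it.

\begin{example}\label{ex:cantor}{\rm
Let $X=[0,1]$ with the Euclidean distance, let $Z\subset(0,1)$ be compact and nowhere dense with $\Leb(Z)>0$, and let $\mm=(1+\chi_Z)\Leb$. This space is doubling and supports a $(1,1)$-Poincar\'e inequality. For $f(x)=x$ we have $|\nabla f|_{w,1}=1$, since $\mm$ is comparable to $\Leb$.

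We claim that $|Df|=\Leb$. The inequality $\geq$ follows from $\mm\geq\Leb$. Conversely, interpolate $f$ at the points $j/n$ by a nondecreasing piecewise affine function which increases only on closed intervals disjoint from $Z$. Letting $n\to\infty$ gives $|Df|(X)\leq1$, and the claim follows. In particular $|\nabla f|_{*,1}=1/2$ on $Z$.

For $\omega\in\mathcal W$ we have $|Df|_\omega\leq|Df|$ and $|Df|_\omega\leq\omega\mm$, so that
$$
|Df|_\omega(Z)+\int_Z\sqrt{1-\omega^2}\,d\mm\leq\int_Z\Bigl(\min\{1,2\omega\}+2\sqrt{1-\omega^2}\Bigr)\,dx\leq(1+\sqrt3)\Leb(Z).
$$
Equality holds for $\omega=1/(1+\chi_Z)$, because then $\omega\mm=\Leb$. By \eqref{eq:exact}, $P(E_f,Z\times\R)=(1+\sqrt3)\Leb(Z)$, while
$$
\int_Z\sqrt{1+|\nabla f|_{*,1}^2}\,d\mm=\sqrt5\,\Leb(Z),\qquad\int_Z\sqrt{1+|\nabla f|_{w,1}^2}\,d\mm=2\sqrt2\,\Leb(Z).
$$
Since $\sqrt5<1+\sqrt3<2\sqrt2$, neither gradient represents the perimeter.\fr}
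\end{example}

\section{Appendix: proof of Proposition~\ref{prop:interp}}

We follow the idea of \cite{Ra} of rerouting the mass which passes through an overcrowded set. The minimax theorem takes the place of local compactness. By homogeneity we can assume that $\mu_0$ and $\mu_1$ are probability measures.

Call a pair of boundedly supported probability measures \emph{$D$-short} if all its optimal couplings are concentrated on $\{d\leq D\}$. The given pair is $D$-short. By the gluing lemma and the equality case of the triangle inequality, $\mu$ is a $W_2$-midpoint of $\mu_0$ and $\mu_1$ if and only if it is the $y$-marginal of a probability measure $\sigma$ on triples $(x,y,z)$ with two properties:
\begin{itemize}
\item[(a)] its $(x,z)$-marginal is an optimal coupling of $\mu_0$ and $\mu_1$;
\item[(b)] $d(x,y)=d(y,z)=d(x,z)/2$ for $\sigma$-a.e. $(x,y,z)$.
\end{itemize}
Moreover, gluing any optimal couplings of $(\mu_0,\mu)$ and $(\mu,\mu_1)$ produces such a $\sigma$. So, if $(\mu_0,\mu_1)$ is $D$-short, these two pairs are $D/2$-short, and all midpoints are concentrated on one closed bounded set $Y$.

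In Steps 1 and 2, $(\mu_0,\mu_1)$ is any $D$-short pair with $\mu_i\leq M_i\mm$, and $M:=\kappa(D)\sqrt{M_0M_1}$. We denote by $\mathcal M$ the set of absolutely continuous midpoints. It is convex, and it is not empty by the $CD(K,\infty)$ condition.

\medskip
{\bf Step 1.} {\it For every $\mu\in\mathcal M$, every Borel set $S\subset Y$ and every $\eps>0$ there is $\tilde\mu\in\mathcal M$ with $\tilde\mu\geq\mu$ on $X\setminus S$ and $\tilde\mu(S)\leq M\mm(S)+\eps$.}

Let $b:=M\mm(S)+\eps$ and suppose that $a:=\mu(S)>b$. In particular $\mm(S)>0$. Take a measure $\sigma$ associated with $\mu$, restrict it to $\{y\in S\}$ and normalize. The outer marginals $\mu_i'$ of this restriction satisfy $\mu_i'\leq(M_i/a)\mm$ and $W_2(\mu_0',\mu_1')\leq D$. By the $CD(K,\infty)$ condition they have a midpoint $\nu$ with
$$
{\rm Ent}(\nu)\leq\frac12\log\frac{M_0}a+\frac12\log\frac{M_1}a+\frac{K^-D^2}8=\log\frac Ma\leq\log\frac Mb .
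$$
Replace the part of $\sigma$ on $\{y\in S\}$ by $a$ times a measure associated with $\nu$. This keeps the outer marginals and does not increase the cost, so (a) and (b) still hold. Hence $\chi_{X\setminus S}\,\mu+a\nu\in\mathcal M$, and in particular $\nu$ is concentrated on $Y$. With $r:=\nu(S)$, Jensen's inequality gives
$$
{\rm Ent}(\nu)\geq r\log\frac r{\mm(S)}+(1-r)\log\frac{1-r}{\mm(Y)} .
$$
The right hand side is continuous in $r\in[0,1]$, and its value at $r=1$ is $-\log\mm(S)>\log(M/b)$. Thus $r\leq1-\theta$ for some $\theta\in(0,1)$ depending only on $M$, $b$, $\mm(S)$ and $\mm(Y)$. The new midpoint dominates $\mu$ outside $S$ and gives $S$ mass at most $(1-\theta)a$. Finitely many repetitions bring the mass of $S$ down to at most $b$.

\medskip
{\bf Step 2.} {\it There is a midpoint $\mu$ with $\mu\leq M\mm$.}

We first show that
\begin{equation}\label{eq:test}
\inf_{\mu\in\mathcal M}\int\omega\,d\mu\leq M\int_Y\omega\,d\mm\qquad\forall\omega\in\mathcal K(Y).
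\end{equation}
By uniform approximation we can assume that $\omega=\sum_{j=1}^kc_j\chi_{S_j}$, with $c_j>0$ and $Y\supset S_1\supset\dots\supset S_k$. Apply Step 1 to $S_1,\dots,S_k$ in this order. For $i<j$, the operation on $S_j$ does not decrease the mass of $X\setminus S_i$, so it does not increase the mass of $S_i$. The final midpoint satisfies $\mu(S_j)\leq M\mm(S_j)+\eps$ for all $j$, and \eqref{eq:test} follows.

By Theorem~\ref{thm:minimax} and \eqref{eq:test},
$$
\inf_{\rho\mm\in\mathcal M}\int_Y(\rho-M)^+d\mm=\max_{\omega\in\mathcal K(Y)}\ \inf_{\rho\mm\in\mathcal M}\int_Y\omega(\rho-M)\,d\mm\leq0 .
$$
Let $(\rho_n)$ be a minimizing sequence. Along a subsequence, $\min\{\rho_n,M\}$ converges weakly$^*$ in $L^\infty(Y,\mm)$ to some $\rho\leq M$. Then $\rho_n\mm$ converges weakly to the probability measure $\rho\mm$. This measure is a midpoint, by the lower semicontinuity of $W_2$ and the triangle inequality.

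\medskip
{\bf Step 3.} {\it Construction of the geodesic.}

The function $M(s):=M_0^{1-s}M_1^s\exp\bigl(K^-D^2s(1-s)/2\bigr)$ satisfies
$$
M\Bigl(\frac{s+s'}2\Bigr)=\kappa\bigl(|s-s'|D\bigr)\sqrt{M(s)M(s')} .
$$
Iterating Step 2, we therefore obtain measures $\mu_s\leq M(s)\mm$ for all dyadic $s$. Consecutive measures of the $n$-th generation form a $2^{-n}D$-short pair, and $W_2(\mu_s,\mu_{s'})=|s-s'|W_2(\mu_0,\mu_1)$. By completeness of the Wasserstein space, $(\mu_s)$ extends to a geodesic. The bounds $\mu_s\leq M(s)\mm\leq\kappa(D)M_0^{1-s}M_1^s\mm$ pass to the limit.

Finally, the superposition theorem of \cite{Li} provides a probability measure $\ppi$ on absolutely continuous curves with $(e_s)_\sharp\ppi=\mu_s$ for all $s$ and $\int\int_0^1|\dot\gamma_s|^2\,ds\,d\ppi=W_2^2(\mu_0,\mu_1)$. This equality forces $\ppi$-a.e. curve to be a constant speed geodesic and $(e_0,e_1)_\sharp\ppi$ to be optimal. \hfill$\square$

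\end{document}
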